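\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{THM}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{nota}[thm]{Notation}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\pr}{\mathrm{pr}}

\title{Finitely generated unstable algebras and the James construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Quillen's detection theorem and the Adams--Wilkerson embedding theorem are extended to all unstable algebras which are finitely generated over the Steenrod algebra. Detection is also extended from finite groups to Postnikov pieces. The place of the classifying space $BW$ of an elementary abelian $p$--group is taken by $\Omega\Sigma BW$, and commutative $H$--spaces cannot be used instead. It follows that the mod $p$ cohomology of a Postnikov piece is finitely generated over the Steenrod algebra up to $F$--isomorphism; strict finite generation is shown to fail. For the connected covers of a simply-connected finite complex, strict finite generation is proved. This settles two questions of Castellana, Crespo and Scherer.
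\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$, let $\F$ be the field with $p$ elements and write $H^*$ for cohomology with coefficients in $\F$. The letters $V,W,E$ denote finite-dimensional $\F$--vector spaces. An unstable algebra over the Steenrod algebra is called \emph{finitely generated} if it is generated by a finite set under products \emph{and} Steenrod operations.

Unstable algebras of finite transcendence degree are understood modulo nilpotents, through the work of Quillen \cite{q}, Adams and Wilkerson \cite{aw}, Rector \cite{re} and Henn, Lannes and Schwartz \cite{hls}. In the noetherian case, finitely many morphisms to algebras $H^*BW$ detect nilpotence. This finiteness is already lost for $H^*K(\F,2)$, which is finitely generated but has infinite transcendence degree. The functorial description of nil-localization \cite{hls,k,p} still applies to such algebras, but it supplies no finite family of test objects.

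This paper shows that finiteness is restored on replacing $BW$ by the James construction $\Omega\Sigma BW$, whose cohomology is an algebra of quasi-symmetric functions in vector variables.

\begin{THM}\label{THM:alg}
Let $K$ be a finitely generated unstable algebra. There exist $W$ and finitely many morphisms $f_i\colon K\to H^*(\Omega\Sigma BW)$ such that, for all $V$, every morphism $K\to H^*BV$ factors across some $f_i$.

An element killed by all the $f_i$ is nilpotent, and $K$ has finitely many minimal prime ideals. If $K$ is an integral domain, then it embeds in $H^*(\Omega\Sigma BW)$.
\end{THM}

Here, a \emph{Postnikov piece} is a connected space with finite fundamental group and finitely many non-trivial homotopy groups, all finitely generated, which either is nilpotent or has all its homotopy groups finite. An inclusion $K'\subset K$ of unstable algebras is an \emph{$F$--isomorphism} if every homogeneous $x\in K$ has a power $x^{p^k}$ in $K'$.

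\begin{THM}\label{THM:post}
Let $X$ be a Postnikov piece.
\begin{enumerate}
\item There exist $W$ and finitely many maps $f_i\colon\Omega\Sigma BW\to X$ such that, for all $V$, every map $BV\to X$ factors up to homotopy across some $f_i$.
\item A class of $H^*X$ killed by all the $f_i^*$ is nilpotent, and $H^*X$ has finitely many minimal prime ideals.
\item There is a finitely generated unstable subalgebra $K'\subset H^*X$ whose inclusion is an $F$--isomorphism.
\end{enumerate}
\end{THM}

For the classifying space of a finite group, (2) is Quillen's detection theorem, and (3) is a weak form of the Evens--Venkov theorem. Castellana, Crespo and Scherer \cite{ccs2} asked whether the cohomology of a Postnikov piece is finitely generated, and whether the same holds for the $n$--connected cover $X\langle n\rangle$ of a finite complex. The second question requires a hypothesis on the fundamental group, as $S^1\vee S^2$ shows; it then has a positive answer.

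\begin{THM}\label{THM:cover}
For $X$ a simply-connected finite complex and $n\geq 1$, the unstable algebra $H^*(X\langle n\rangle)$ is finitely generated.
\end{THM}

The first question has a negative answer, so that the $F$--isomorphism in Theorem \ref{THM:post} is unavoidable. So is the non-commutativity of the James construction: the maps $f_i$ factor across a Postnikov piece which is a loop space, but commutative $H$--spaces do not suffice.

\begin{THM}\label{THM:ex}
The following hold at every prime.
\begin{enumerate}
\item There are two-stage Postnikov pieces whose cohomology is not finitely generated. One example is simply-connected; another has finite homotopy groups.
\item There is a simply-connected Postnikov piece for which Theorem \ref{THM:post}(1) fails when $\Omega\Sigma BW$ is replaced by any finite family of Postnikov pieces which are homotopy associative, homotopy commutative $H$--spaces.
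\end{enumerate}
\end{THM}

\subsection{Related results}

Castellana, Crespo and Scherer \cite{ccs1,ccs2} answered both of their questions affirmatively for $H$--spaces; their theorem on Postnikov pieces is an input to Theorem \ref{THM:cover}. They trace the problem for connected covers to McGibbon and M\o ller \cite{mcm}. Certain two-stage systems are studied modulo nilpotents by Nguyen and Schwartz \cite{ns}.

The induction of Section \ref{sec:param}, which shifts a functor and then eliminates a simple subfunctor, is modelled on Draisma \cite{d} and on the version over finite fields due to Blatter, Draisma and Rupniewski \cite{bdr}. In particular, the descending chain condition for subpresheaves of a \emph{linear} presheaf is their theorem; it is reproved here. The new points are the extension to iterated torsors, which Postnikov towers require, and the exact parametrization by free monoids. Reference \cite{bdr} also describes subpresheaves in terms of linear functors; Proposition \ref{prop:noncomm} shows that an exact parametrization by linear functors does not exist in general.

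The examples for Theorem \ref{THM:ex}(1) adapt Richman's observation \cite{ri} that modular vector invariants need generators of unbounded degree. Coherence is used in Section \ref{sec:cover} in the manner of Margolis \cite{mar}.

\subsection{Organization of the paper}

The first part is purely algebraic. Section \ref{sec:presheaves} introduces the James presheaves, and Section \ref{sec:param} proves the parametrization theorem.

The second part contains the applications: Theorems \ref{THM:alg}, \ref{THM:post} and \ref{THM:cover} are proved in Sections \ref{sec:alg}, \ref{sec:post} and \ref{sec:cover} respectively. Section \ref{sec:cover} does not depend on the first part.

The third part, Section \ref{sec:ex}, constructs the examples of Theorem \ref{THM:ex}.

\part{Presheaves of finite sets}

\section{Functors and presheaves}\label{sec:presheaves}

This section sets up the objects to which the parametrization theorem applies, together with the parameter spaces.

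\subsection{Generalities}

Let $\cF$ be the category of functors from finite-dimensional $\F$--vector spaces to $\F$--vector spaces \cite{k}. A functor is \emph{finite} if it is polynomial, in the sense of Eilenberg and Mac Lane, with finite-dimensional values; it then has finite length. It is \emph{analytic} if it is the union of its polynomial subfunctors. Finite functors are stable under subquotients and extensions. Analytic functors are stable under subquotients, tensor products and $F\mapsto F(E\oplus -)$. The zero functor has degree $-1$.

\begin{defn}\
\begin{enumerate}
\item A \emph{presheaf} $U$ is a contravariant functor from finite-dimensional $\F$--vector spaces to finite sets. Its \emph{shift} by $E$ is $\Sh_EU=U(E\oplus-)$.
\item $U$ is \emph{analytic} if the functor $\cO(U)\in\cF$ of $\F$--valued functions on $U$ is analytic.
\item A \emph{linear presheaf} is the pointwise dual $N$ of a finite functor. Its degree and length are those of that functor.
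\item An \emph{$N$--torsor} $U\to B$ is a free natural action of $N$ on $U$, written additively, with presheaf of orbits $B$.
\end{enumerate}
\end{defn}

Subpresheaves, quotients, shifts and finite products of analytic presheaves are analytic. A linear presheaf $N$ is analytic, since $\cO(N)$ is a quotient of the symmetric algebra on the dual of $N$. The projection $\pr\colon E\oplus V\to V$ embeds $N$ in $\Sh_EN$ and gives a splitting
\[
\Sh_EN=N\oplus\Delta_EN .
\]
If $N$ has degree at most $d\geq0$, then $\Delta_EN$ has degree at most $d-1$.

\begin{exam}\label{ex:linear}
For $\pi$ a finitely generated abelian group and $n\geq1$, the presheaf $V\mapsto H^n(BV;\pi)$ is linear. For $\pi=\F$ this follows from the structure of $H^*BV$. The general case follows from the universal coefficient theorem, since the integral cohomology of $BV$ embeds in $H^*BV$ in positive degrees.
\end{exam}

\subsection{Covariants}

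For a finite set $S$, let $T^S\in\cF$ be the functor $V\mapsto V^{\otimes S}$. Its dual $\TT^S$ is the linear presheaf of multilinear forms in variables $(v_i)_{i\in S}$. Write $[n]=\{1,\dots,n\}$ and $\TT^n=\TT^{[n]}$.

\begin{defn}
A \emph{covariant} of type $S$, and of degree $|S|$, on a presheaf $U$ is a natural map of sets $U\to\TT^S$. These form the vector space $C^S(U)=\Hom_\cF(T^S,\cO(U))$.
\end{defn}

\begin{lem}\label{lem:exist}
If $Z$ is a proper subpresheaf of an analytic presheaf $U$, then some non-zero covariant on $U$ vanishes on $Z$.
\end{lem}

\begin{proof}
The kernel of $\cO(U)\to\cO(Z)$ is non-zero and analytic, so it contains a polynomial functor $F$ of some exact degree $n\geq0$. The $n$th cross effect of $F$ is non-zero and additive in each variable, hence multilinear, as $\F$ is a prime field. A non-zero element of its value on $(\F,\dots,\F)$ defines a non-zero morphism $T^{[n]}\to F$.
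\end{proof}

The next result is the exponential property of the tensor powers (compare \cite[Section 5.2]{p}).

\begin{lem}\label{lem:exp}
For presheaves $A,B$, multiplication of forms induces an isomorphism
\[
\bigoplus_{S\subset[n]}C^{[n]\setminus S}(A)\otimes C^S(B)\ \cong\ C^{[n]}(A\times B).
\]
\end{lem}

\begin{proof}
One has $\cO(A\times B)=\cO(A)\otimes\cO(B)$. By the adjunction between direct sum and diagonal, the right hand side is the space of morphisms of bifunctors $T^{[n]}(V\oplus V')\to\cO(A)(V)\otimes\cO(B)(V')$. The source is $\bigoplus_S T^{[n]\setminus S}(V)\otimes T^S(V')$, and the K\"unneth formula for $\Hom$ applies because the tensor powers are finite.
\end{proof}

\subsection{The James presheaves}

The following are the only set-valued functors in this part which are allowed infinite values.

\begin{defn}
Let $J_W(V)$ be the free monoid on $\Hom(V,W)$, modulo the relation that the zero map is the identity element. Its elements are called \emph{words}. A presheaf $Z$ is \emph{parametrizable} if it is the union of the images of finitely many natural maps $J_{W_i}\to Z$.
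\end{defn}

The projections induce a surjection
\begin{equation}\label{eq:prod}
J_{W\oplus W'}\twoheadrightarrow J_W\times J_{W'} ,
\end{equation}
so the $W_i$ can be taken to be equal.

Let $\iota_i\colon W^{m-1}\to W^m$ insert a zero in position $i$, and let $\delta_i\colon W^m\to W^{m-1}$ delete position $i$. A sequence $u_m\in U(W^m)$, $m\geq0$, is \emph{compatible} if $\iota_i^*u_m=u_{m-1}$ for all $1\leq i\leq m$. Natural maps $J_W\to U$ correspond to compatible sequences: the word $\alpha_1\cdots\alpha_m$ is sent to $(\alpha_1,\dots,\alpha_m)^*u_m$.

\begin{lem}\label{lem:james}
Let $N$ be a linear presheaf.
\begin{enumerate}
\item If $N(0)=0$, there is a surjection $J_W\to N$ for some $W$.
\item If $U\to B$ is an $N$--torsor, every natural map $J_W\to B$ lifts to $U$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $N$ has finite length, it is generated by finitely many elements $x_i\in N(W_i)$. Since $N(0)=0$, it is then generated by $x=\sum\pr_i^*x_i\in N(W)$, where $W=\bigoplus W_i$. Send $\alpha_1\cdots\alpha_m$ to $\sum\alpha_i^*x$.

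(2) Suppose that compatible lifts $u_0,\dots,u_{m-1}$ have been chosen, and let $u\in U(W^m)$ be any lift of the next term. Assume that $\iota_j^*u=u_{m-1}$ for $j<i$, and put $r=u_{m-1}-\iota_i^*u\in N(W^{m-1})$. For $j<i$, the identity $\iota_i\iota_j=\iota_j\iota_{i-1}$ gives $\iota_j^*r=0$. The identity $\delta_i\iota_j=\iota_j\delta_{i-1}$ then gives $\iota_j^*\delta_i^*r=0$. Hence $u+\delta_i^*r$ has the required restriction along $\iota_j$ for all $j\leq i$. After $m$ such corrections one obtains $u_m$.
\end{proof}

\section{The parametrization theorem}\label{sec:param}

This section proves the result on which Theorems \ref{THM:alg} and \ref{THM:post} rest.

\subsection{Tame presheaves}

\begin{defn}\
\begin{enumerate}
\item A presheaf is \emph{tame} if its subpresheaves are all parametrizable and satisfy the descending chain condition.
\item A \emph{tower} is a presheaf obtained from the one-point presheaf by a finite succession of torsors under linear presheaves.
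\end{enumerate}
\end{defn}

The one-point presheaf $J_0$ is tame. Subpresheaves and quotients of tame presheaves are tame, and so is a presheaf which is a finite union of tame subpresheaves.

\begin{thm}\label{thm:param}
Every analytic tower is tame.
\end{thm}

The proof occupies the rest of the section.

\subsection{Torsors under a simple presheaf}

If $U$ is an $N$--torsor and $R\subset N$ is a linear subpresheaf, then $R$ acts freely on $\Sh_EU$ through $R\subset N\subset\Sh_EN$.

\begin{prop}\label{prop:key}
Let $R$ be a simple linear presheaf and $q\colon U\to U'$ an $R$--torsor, with $U$ analytic. If $(\Sh_EU)/R$ is tame for every $E$, then $U$ is tame.
\end{prop}

The case $E=0$ of the hypothesis says that $U'$ is tame. The main step is the following decomposition.

\begin{lem}\label{lem:decomp}
Under these hypotheses, suppose that $R(0)=0$. Then every subpresheaf of $U$ has the form $q^{-1}(B)\cup Y$, with $B\subset U'$ and $Y\subset U$ subpresheaves and $Y$ tame.
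\end{lem}

\begin{proof}
For a subpresheaf $Z$, put $\widetilde Z=q^{-1}q(Z)$. If $Z=\widetilde Z$, there is nothing to prove. Otherwise, by Lemma \ref{lem:exist}, there is a least degree $n=n(Z)$ of a non-zero covariant $\varphi$ on $\widetilde Z$ which vanishes on $Z$. The proof is by noetherian induction on $q(Z)\subset U'$ and, for fixed $q(Z)$, by induction on $n(Z)$.

\emph{Step 1: the linear term of $\varphi$.} By Lemma \ref{lem:exp}, for $z$ in $\widetilde Z$ and $r$ in $R$,
\[
\varphi(z+r)=\sum_{S\subset[n]}\varphi_S(z,r),\qquad
\varphi_S\in C^{[n]\setminus S}(\widetilde Z)\otimes C^S(R).
\]
Since $R(0)=0$, a covariant of degree zero on $R$ is constant. A covariant of positive degree vanishes at $0\in R(V)$, because this element is pulled back from $R(0)$. Hence $\varphi_\emptyset(z,r)=\varphi(z)$.

The covariant $\varphi$ is not $R$--invariant, for otherwise it would vanish on $\widetilde Z$. Choose a minimal non-empty set $S$ with $\varphi_S\neq0$, and write
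\[
\varphi_S=\sum_{j=1}^t a_j\otimes\rho_j ,
\]
where the $a_j$ are linearly independent, as are the $\rho_j$.

Each $\rho_j\colon R\to\TT^S$ is additive. To see this, let $S=S_1\sqcup S_2$ with both parts non-empty. Decompose $\varphi(z+r+r')$ by Lemma \ref{lem:exp}, and consider the component in which $S_1$ is assigned to $r$ and $S_2$ to $r'$. Computed from $(z+r)+r'$, it is zero, because $\varphi_{S_2}=0$. Computed from $z+(r+r')$, it is the sum over $j$ of the products of $a_j(z)$ with the $(S_1,S_2)$--component of $\rho_j(r+r')$. All these components therefore vanish, which leaves $\rho_j(r+r')=\rho_j(r)+\rho_j(r')$. Since $R$ is simple, it follows that
\begin{equation}\label{eq:inj}
\textstyle\sum_jc_j\rho_j\colon R\to\TT^S\ \text{ is injective whenever }(c_j)\neq0.
\end{equation}

\emph{Step 2: the degenerate locus.} Let $Z_1\subset Z$ be the subpresheaf on which all the $a_j$ vanish. Either $q(Z_1)$ is strictly smaller than $q(Z)$, or $\widetilde Z_1=\widetilde Z$. In the second case, $a_1$ is a non-zero covariant on $\widetilde Z$ of degree $n-|S|$ which vanishes on $Z_1$, so $n(Z_1)<n(Z)$. In both cases, the Lemma holds for $Z_1$ by induction. It remains to find a tame subpresheaf $Y\subset Z$ with $Z=Z_1\cup Y$.

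\emph{Step 3: elimination.} Let $E$ have basis $e=(e_i)_{i\in[n]\setminus S}$, and define a subpresheaf of $\Sh_EU$ by
\[
\widehat Y(V)=\{z\in Z(E\oplus V)\mid a_j(z)(e)\neq0\text{ for some }j\}.
\]
The condition depends only on the restriction of $z$ to $E$. Let $Y\subset Z$ be the image of $\widehat Y$ under restriction to $V$. If $z\in Z(V)\setminus Z_1(V)$, there is a linear map $\alpha\colon E\to V$ with $a_j(\alpha^*z)(e)\neq0$ for some $j$. The pullback of $z$ along $(\alpha,1)\colon E\oplus V\to V$ then lies in $\widehat Y(V)$ and restricts to $z$. Thus $Z=Z_1\cup Y$.

The map $\widehat Y\to(\Sh_EU)/R$ is injective. Indeed, suppose that $z$ and $z+\pr^*r$ both lie in $\widehat Y(V)$, with $r\in R(V)$. Evaluate the identity
\[
\varphi(z+\pr^*r)-\varphi(z)=0
\]
on the vectors $e_i$, for $i\notin S$, and on arbitrary vectors $v_i\in V$, for $i\in S$. A covariant of $\pr^*r$ vanishes if one of its arguments lies in $E$. Hence only the non-empty subsets of $S$ contribute and, by minimality, only $S$ itself. This gives
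\[
\sum_j a_j(z)(e)\,\rho_j(r)=0 ,
\]
so $r=0$ by \eqref{eq:inj}. Therefore $\widehat Y$ is tame, and so is its quotient $Y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
A simple linear presheaf either is constant or vanishes at $0$. Suppose that $R$ is constant. For each $u_0\in U(0)$, the subpresheaf of elements restricting to $u_0$ injects into $U'$. Thus $U$ is a finite union of tame subpresheaves.

Suppose now that $R(0)=0$, and write a subpresheaf $Z$ as in Lemma \ref{lem:decomp}. The presheaf $B$ is parametrizable. By Lemma \ref{lem:james}, the parametrizing maps lift to maps $s_i\colon J_W\to U$, and there is a surjection $s\colon J_{W'}\to R$. The maps $(w,w')\mapsto s_i(w)+s(w')$ cover $q^{-1}(B)$. By \eqref{eq:prod}, $q^{-1}(B)$ is parametrizable, hence so is $Z$.

Let $Z_1\supset Z_2\supset\cdots$ be a chain in $U$, and let $B_i\subset U'$ be the largest subpresheaf with $q^{-1}(B_i)\subset Z_i$. The $B_i$ stabilize, so they may be assumed all equal to $B$. Lemma \ref{lem:decomp} gives $Z_1=q^{-1}(B)\cup Y$ with $Y$ tame. Then $Z_i=q^{-1}(B)\cup(Z_i\cap Y)$ for all $i$, and the chain stabilizes.
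\end{proof}

\subsection{Induction on the degree}

\begin{nota}
For a class $\cC$ of analytic presheaves and $d\geq-1$, let $\cC[d]$ be the class of analytic presheaves which are torsors, under a linear presheaf of degree at most $d$, over a member of $\cC$. It contains $\cC$, and it is stable under shifts if $\cC$ is.
\end{nota}

\begin{prop}\label{prop:induct}
If $\cC$ is stable under shifts and consists of tame analytic presheaves, then every member of $\cC[d]$ is tame.
\end{prop}

\begin{proof}
The proof is by induction on $d$, for all $\cC$ at once; the case $d=-1$ is trivial. Let $d\geq0$. By the inductive hypothesis, $\cC$ may be replaced by the union of $\cC,\ \cC[d-1],\ \cC[d-1][d-1],\dots$. Thus one may assume that $\cC[d-1]=\cC$.

Let $U\to B$ be an $N$--torsor, with $U$ analytic, $B\in\cC$ and $N$ of degree at most $d$. Argue by induction on the length of $N$, for all such $U$ and $B$; the case $N=0$ is trivial. Choose a simple $R\subset N$. For each $E$, the quotient $(\Sh_EU)/N$ is analytic and is a $\Delta_EN$--torsor over $\Sh_EB$, so it belongs to $\cC[d-1]=\cC$. The presheaf $(\Sh_EU)/R$ is an analytic $N/R$--torsor over it, hence is tame by the induction on length. Proposition \ref{prop:key} shows that $U$ is tame.
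\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:param}]
Each stage of an analytic tower is a quotient of the top stage, hence analytic. Apply Proposition \ref{prop:induct} repeatedly, starting with the class of one-point presheaves.
\end{proof}

\begin{defn}
A presheaf is \emph{admissible} if it is a quotient of a subpresheaf of an analytic tower.
\end{defn}

A product of two towers is a tower, so Theorem \ref{thm:param} has the following consequence.

\begin{cor}\label{cor:adm}
If $U$ is admissible, then $U$ and $U\times U$ are tame.
\end{cor}

\part{Unstable algebras and spaces}

\section{Unstable algebras}\label{sec:alg}

This section translates the parametrization theorem into the language of unstable algebras. Elements and ideals are always homogeneous.

\subsection{Recollections on nil-localization}

Let $\cU$ be the category of unstable modules and $T_V$ Lannes' functor. Define $l\colon\cU\to\cF$ by $l(M)(V)=(T_VM)^0$; the dual of this vector space is $\Hom_\cU(M,H^*BV)$. For an unstable algebra $K$, let $\Spec K(V)$ be the profinite set of morphisms of unstable algebras $K\to H^*BV$. Square brackets denote free homotopy classes of maps.

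\begin{thm}[\cite{hls,l}; see also \cite{s}]\label{thm:hls}\
\begin{enumerate}
\item The functor $l$ is exact, and identifies $\cU/\mathcal{N}il$ with the category of analytic functors. A module lies in $\mathcal{N}il$ if and only if each element (of even degree, for $p$ odd) is killed by an iterate of the top reduced power. In an unstable algebra, this operation is the $p$th power.
\item For $K$ an unstable algebra, $l(K)(V)$ is the algebra of continuous functions $\Spec K(V)\to\F$.
\item For $X$ a connected nilpotent space of finite type with finite fundamental group, $[BV,X]\to\Spec H^*X(V)$ is a bijection.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:hls}
Let $K$ be an unstable algebra.
\begin{enumerate}
\item An element killed by all morphisms $K\to H^*BV$, for all $V$, is nilpotent.
\item For an unstable subalgebra $K'\subset K$, the map $\Spec K\to\Spec K'$ is surjective. If it is bijective, the inclusion is an $F$--isomorphism.
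\item If $\Spec K$ takes finite values, each subpresheaf is the set of morphisms which vanish on some submodule of $K$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), the elements in question form a submodule $M$ with $l(M)=0$. For (2), the map $l(K')\to l(K)$ is injective; if it is bijective, then $K/K'$ lies in $\mathcal{N}il$. For (3), choose a submodule $M$ such that $l(M)$ is the subfunctor of functions which vanish on the subpresheaf.
\end{proof}

\subsection{The James construction}

Let $J(BW)\simeq\Omega\Sigma BW$ be the free topological monoid on the pointed space $BW$ \cite{j}. Its homotopy groups are finite $p$--groups, since this is true of the reduced integral homology groups of the simply-connected space $\Sigma BW$. A word $w=\alpha_1\cdots\alpha_m\in J_W(V)$ defines a map
\[
|w|\colon BV\to(BW)^m\to J(BW).
\]

\begin{lem}\label{lem:realize}\
\begin{enumerate}
\item For $G$ a connected loop space, every natural map $J_W\to[B-,G]$ has the form $w\mapsto f\circ|w|$, for some $f\colon J(BW)\to G$.
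\item For $\pi$ an abelian group, $H^n(J(BW);\pi)$ is the group of compatible sequences in $\prod_mH^n((BW)^m;\pi)$.
\item The nilradical of $H^*J(BW)$ is a prime ideal.
\end{enumerate}
\end{lem}

\begin{proof}
Put $Y=BW$, and let $Y^{(m)}\subset Y^m$ be the fat wedge. The $m$th stage $J_m$ of the James filtration is obtained from $J_{m-1}$ by attaching $Y^m$ along $Y^{(m)}$. The map $\Sigma Y^k\to\Sigma Y^{\wedge k}$ has a homotopy section, so the homomorphism of groups $[Y^{\wedge k},G]\to[Y^k,G]$ is injective. Filtering by the number of non-trivial coordinates, it follows that a map $Y^{(m)}\to G$ is determined up to homotopy by its restrictions to the $m$ faces $Y^{m-1}$. Likewise, a map $J_m\to G$ is determined by its pullback to $Y^m$.

Let $(c_m)$ be a compatible sequence, and suppose that $f\colon J_{m-1}\to G$ realizes $c_{m-1}$. Then $f$ and $c_m$ agree up to homotopy on $Y^{(m)}$, so $f$ extends to a map on $J_m$ which realizes $c_m$. This proves (1). Statement (2) is clear for $n=0$. For $n>0$, take $G=K(\pi,n)$ and note that $H^n(J(BW);\pi)=H^n(J_m;\pi)$ for $m>n$.

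For (3), the quotient of $H^*((BW)^m)$ by its nilradical is a polynomial algebra, and each element of that nilradical has zero $p$th power. By (2), a class is therefore nilpotent if and only if its image in each of these polynomial algebras is zero. If the image is non-zero for one $m$, then it is non-zero for all larger $m$, by compatibility. Hence a product of two non-nilpotent classes is non-nilpotent.
\end{proof}

\subsection{Finitely generated algebras}

If $K$ has generators of degrees $n_1,\dots,n_k$, then $\Spec K$ embeds in the linear presheaf $\bigoplus_i H^{n_i}(B-)$. Hence it is admissible.

\begin{proof}[Proof of Theorem \ref{THM:alg}]
By Corollary \ref{cor:adm}, $\Spec K$ is covered by finitely many maps $s_i\colon J_W\to\Spec K$. Each is a compatible sequence of morphisms $K\to H^*((BW)^m)$. By Lemma \ref{lem:realize}(2), this is a morphism $f_i\colon K\to H^*J(BW)$, and $s_i(w)=|w|^*f_i$. This proves the first assertion. Corollary \ref{cor:hls}(1) shows that an element killed by all the $f_i$ is nilpotent.

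Let $\mathfrak p_i$ be the inverse image under $f_i$ of the nilradical; it is prime, by Lemma \ref{lem:realize}(3). An element of $\bigcap\mathfrak p_i$ has a power killed by all the $f_i$, so $\bigcap\mathfrak p_i$ is the nilradical of $K$. The minimal primes are therefore among the $\mathfrak p_i$. If $K$ is an integral domain, some $\mathfrak p_i$ is zero, and the corresponding $f_i$ is injective.
\end{proof}

\begin{prop}\label{prop:Ffg}
If $\Spec K$ is an admissible presheaf, then $K$ contains a finitely generated unstable subalgebra whose inclusion is an $F$--isomorphism.
\end{prop}

\begin{proof}
For a finitely generated unstable subalgebra $K'$, let $D(K')\subset\Spec K\times\Spec K$ be the subpresheaf of pairs of morphisms which agree on $K'$. These subpresheaves form a downward directed family, whose intersection is the diagonal. By Corollary \ref{cor:adm}, one of them is the diagonal. For this $K'$, the map $\Spec K\to\Spec K'$ is injective, and Corollary \ref{cor:hls}(2) applies.
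\end{proof}

By Corollary \ref{cor:hls}(2), the hypothesis passes to subalgebras.

\begin{cor}
Every unstable subalgebra of a finitely generated unstable algebra is finitely generated up to $F$--isomorphism.
\end{cor}

\section{Postnikov pieces}\label{sec:post}

The presheaf $[B-,X]$ of a Postnikov piece is not given as a subpresheaf of a linear one. This section uses loop spaces, whose presheaves are towers, as intermediaries.

\subsection{Postnikov sections of the James construction}

\begin{lem}\label{lem:G}
For $G=P_NJ(BW)$ a Postnikov section, $[B-,G]$ is an analytic tower.
\end{lem}

\begin{proof}
The sets $[BV,G]$ are finite, by Example \ref{ex:linear}, and the presheaf is analytic by Theorem \ref{thm:hls}. The sections $P_jG\simeq\Omega P_{j+1}\Sigma BW$ form a tower of loop spaces, so there are natural exact sequences of groups
\[
H^j(BV;\pi_jG)\to[BV,P_jG]\to[BV,P_{j-1}G].
\]
Let $\Gamma_j$ be the kernel of $[B-,G]\to[B-,P_jG]$. Then $\Gamma_{j-1}/\Gamma_j$ is a subquotient of $H^j(B-;\pi_jG)$, hence is linear. Left multiplication makes $[B-,G]/\Gamma_j$ a torsor under it, over $[B-,G]/\Gamma_{j-1}$.
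\end{proof}

\subsection{Parametrization of maps}

Say that maps $f_i\colon J(BW)\to X$ \emph{cover} $X$ if, for all $V$, every map $BV\to X$ is homotopic to $f_i\circ|w|$ for some $i$ and some word $w$. By \eqref{eq:prod}, it is harmless to let $W$ depend on $i$ in a finite family. The following implies Theorem \ref{THM:post}(1).

\begin{thm}\label{thm:cover}
Every Postnikov piece is covered by finitely many maps $J(BW)\to X$.
\end{thm}

\begin{proof}
Suppose that $X$ has finite homotopy groups. Every map $BV\to X$ lifts, up to homotopy, to the covering space associated to a Sylow $p$--subgroup of $\pi_1X$. Thus $\pi_1X$ may be assumed to be a $p$--group; it then acts nilpotently on the $p$--primary part of each homotopy group. Consequently, in all cases, $X$ is obtained from a point by finitely many fibrations $X\to X'$ of the following two types:
\begin{enumerate}
\item[(a)] principal, with fibre $K(\pi,n)$, where $n\geq1$ and $\pi$ is finitely generated abelian;
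\item[(b)] with fibre $K(M,n)$, where $n\geq2$ and $M$ is finite of order prime to $p$.
\end{enumerate}
Assume inductively that finitely many maps $f_i\colon J(BW)\to X'$ cover $X'$.

In case (b), the spaces $BV$ and $J(BW)$ have no cohomology in positive degrees with local coefficients $M$, because their homotopy groups are finite $p$--groups. Maps from these spaces to $X'$ therefore lift to $X$, uniquely up to homotopy. The lifts of the $f_i$ cover $X$.

In case (a), let $\kappa\in H^{n+1}(X';\pi)$ classify the fibration. For $N$ large, $f_i$ factors across a map $\bar f_i\colon G\to X'$, where $G=P_NJ(BW)$. Consider the subpresheaf
\[
Z_i(V)=\{g\in[BV,G]\mid g^*\bar f_i^*\kappa=0\}.
\]
By Lemma \ref{lem:G} and Theorem \ref{thm:param}, it is covered by finitely many natural maps $J_{W'}\to Z_i$. By Lemma \ref{lem:realize}(1), these are induced by maps $h_{ij}\colon J(BW')\to G$. The class $(\bar f_ih_{ij})^*\kappa$ vanishes on each $(BW')^m$, so it is zero by Lemma \ref{lem:realize}(2). Hence $\bar f_ih_{ij}$ lifts to a map $f_{ij}\colon J(BW')\to X$.

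By Lemmas \ref{lem:james}(1) and \ref{lem:realize}(1), there is a map $k\colon J(BW'')\to K(\pi,n)$ which covers $K(\pi,n)$. Using the principal action, form the composites
\[
J(B(W'\oplus W''))\to J(BW')\times J(BW'')\xrightarrow{\ f_{ij}\times k\ }X\times K(\pi,n)\to X .
\]
These cover $X$. Indeed, the projection to $X'$ of a map $x\colon BV\to X$ is homotopic to $\bar f_ig$ for some $i$ and $g$, and necessarily $g\in Z_i(V)$. Thus $x$ has the same projection, up to homotopy, as some $f_{ij}\circ|w'|$. The two maps differ by the action of an element of $H^n(BV;\pi)$, which has the form $k\circ|w''|$. By \eqref{eq:prod}, a single word maps to $(w',w'')$.
\end{proof}

\begin{cor}\label{cor:Xadm}
For $X$ a Postnikov piece, $[B-,X]$ is admissible.
\end{cor}

\begin{proof}
The covering maps factor across $G=P_NJ(BW)$, for $N$ large. Hence $[B-,X]$ is a quotient of a finite disjoint union of copies of $[B-,G]$. This union embeds in the product of $[B-,G]$ with a constant linear presheaf.
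\end{proof}

\subsection{Consequences}

\begin{lem}\label{lem:onto}
For $X$ a Postnikov piece, $[B-,X]\to\Spec H^*X$ is surjective.
\end{lem}

\begin{proof}
For $X$ nilpotent, this is Theorem \ref{thm:hls}(3). Otherwise, let $X_1\to X$ be the covering associated to a Sylow $p$--subgroup $P$, and let $X_1\to X_2$ be the fibrewise $p$--localization over $BP$. The space $X_2$ is nilpotent. The fibre of $X_1\to X_2$ is simply-connected, with finite homotopy groups of order prime to $p$. Thus $H^*X_2\cong H^*X_1$, and every map $BV\to X_2$ lifts to $X_1$; so the Lemma holds for $X_1$. The transfer shows that $H^*X\to H^*X_1$ is injective, and Corollary \ref{cor:hls}(2) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:post}(2) and (3)]
By Lemma \ref{lem:onto}, every morphism $H^*X\to H^*BV$ factors across some $f_i^*$. Statement (2) follows exactly as in the proof of Theorem \ref{THM:alg}. By Lemma \ref{lem:onto} and Corollary \ref{cor:Xadm}, $\Spec H^*X$ is admissible, so (3) follows from Proposition \ref{prop:Ffg}.
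\end{proof}

The chain condition also makes obstruction theory uniform in the rank of $V$.

\begin{cor}\
\begin{enumerate}
\item For $X$ a Postnikov piece, there is an integer $d$ such that, for all $V$, two maps $BV\to X$ are homotopic if they are homotopic on each subgroup of rank at most $d$.
\item For $X$ any simply-connected space of finite type and $n\geq1$, there is an integer $m\geq n$ such that, for all $V$, a map $BV\to P_nX$ which lifts to $P_mX$ lifts to $X$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), the pairs of maps which agree on all subgroups of rank at most $d$ form a descending chain of subpresheaves of $[B-,X]^2$. Its intersection is the diagonal, so some term is the diagonal.

For (2), the images of the $[B-,P_kX]$ in $[B-,P_nX]$ stabilize at some $k=m$. A map which lifts to $P_mX$ then lifts to every $P_kX$. The sets $[BV,P_kX]$ are finite, so the lifts can be chosen compatibly, and a compatible sequence comes from a map to $X$.
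\end{proof}

\section{Connected covers}\label{sec:cover}

This section shows that a principal fibration over a finite complex is controlled by a finite sub Hopf algebra of the homology of the fibre. For a connected unstable algebra $K$, let $QK$ denote the module of indecomposables. Then $K$ is finitely generated if and only if $QK$ is finitely generated in $\cU$. Recall that $\cU$ is locally noetherian \cite{s}.

\subsection{Hopf algebras with few primitives}

The functor $T=T_{\F}$ is exact, commutes with tensor products and preserves unstable algebras. The natural split surjection $TM\to M$ is an isomorphism if and only if $M$ is locally finite over the Steenrod algebra \cite[Chapters 3 and 6]{s}.

\begin{lem}\label{lem:hopf}
Let $C$ be a connected unstable Hopf algebra which is finitely generated as an unstable algebra. If its module of primitives $PC$ is finite-dimensional, then so is $C$.
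\end{lem}

\begin{proof}
The $p^j$th powers form a sub Hopf algebra. If it is non-trivial, it contains a non-zero primitive of degree at least $p^j$. Hence it is trivial for $j$ large, and all elements of $C$ of positive degree are nilpotent. It follows that the augmentation is the only morphism $C\to H^*B\F$. (For $p$ odd, the Bockstein of a non-zero nilpotent class of $H^*B\F$ is not nilpotent.)

By Theorem \ref{thm:hls}(2), the Hopf algebra $TC$ is therefore connected. Exactness and compatibility with tensor products give $P(TC)=T(PC)$, and $T(PC)\to PC$ is an isomorphism because $PC$ is finite. Thus the morphism of connected Hopf algebras $TC\to C$ is injective on primitives, hence injective. So $C$ is locally finite. It is then generated as an algebra by finitely many elements, all nilpotent.
\end{proof}

\subsection{Principal fibrations}

A graded algebra is coherent if it is an increasing union of noetherian subalgebras over each of which it is free. Over a coherent algebra, kernels and cokernels of morphisms of finitely presented modules are finitely presented.

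\begin{thm}\label{thm:principal}
Let $G\to Y\to X$ be a principal fibration, where $X$ is a connected finite complex and $G$ is a connected loop space. If $H^*G$ is finitely generated, then so is $H^*Y$.
\end{thm}

\begin{proof}
Put $H=H^*G$ and $\Gamma=H_*G$. Let $\Lambda_N\subset\Gamma$ be the subalgebra generated by the elements of degree at most $N$. It is a sub Hopf algebra, stable under the dual Steenrod operations. Its dual $C_N$ is a quotient unstable Hopf algebra of $H$, with primitives only in degrees at most $N$. By Lemma \ref{lem:hopf}, $\Lambda_N$ is finite-dimensional. Since $\Gamma$ is free over each $\Lambda_N$ \cite{mm}, it is coherent.

\emph{Step 1: a subalgebra of permanent cycles.} The homology Serre spectral sequence is one of right $\Gamma$--modules. It has finitely many columns, and $E^2=H_*X\otimes\Gamma$ is free of finite rank. Hence $E^\infty_{0,*}$ is finitely presented. This means that the kernel of $\Gamma\to H_*Y$ is a finitely generated right ideal, so it lies in $\Lambda_N^+\Gamma$ for some $N$; here $+$ denotes the augmentation ideal.

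Let $A\subset H$ be the annihilator of $\Lambda_N^+\Gamma$. It is an unstable subalgebra, contained in the image of $H^*Y\to H$. By \cite[Theorem 4.7]{mm}, $H$ is a free $A$--module of finite rank, and $H/A^+H=C_N$.

\emph{Step 2: $A$ is finitely generated.} Put $I=A^+H$. Freeness gives $I/H^+I=QA$, so the standard exact sequence for the quotient $H\to C_N$ reads
\[
\mathrm{Tor}_2^{C_N}(\F,\F)\to QA\to QH .
\]
The first term is finite-dimensional, and $QH$ is noetherian in $\cU$. Hence $QA$ is finitely generated. Lifting generators gives a finitely generated unstable subalgebra $K\subset H^*Y$ whose image in $H$ is $A$.

\emph{Step 3: $H^*Y$ is finite over $K$.} By Borel's theorem \cite{mm}, $H$ is a tensor product of monogenic algebras, hence is coherent. Since $H$ is faithfully flat over $A$, the algebra $A$ is also coherent. The cohomology Serre spectral sequence is one of $A$--modules, because $A$ consists of permanent cycles. Its term $E_2=H^*X\otimes H$ is free of finite rank, and there are finitely many columns. Thus $E_\infty$ is a finitely generated $A$--module. The algebra $K$ acts on $E_\infty$ through $A$, so $H^*Y$ is a finitely generated $K$--module.
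\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:cover}]
There is a principal fibration $\Omega P_nX\to X\langle n\rangle\to X$. The fibre is a connected $H$--space with finitely many non-trivial homotopy groups, all finitely generated. Castellana, Crespo and Scherer \cite{ccs1,ccs2} proved that the cohomology of such an $H$--space is a finitely generated unstable algebra. Apply Theorem \ref{thm:principal}.
\end{proof}

\part{Limits of the theory}

\section{Examples}\label{sec:ex}

This section proves the two statements of Theorem \ref{THM:ex}.

\subsection{Failure of finite generation}

Model $K(\pi,n)$ by the simplicial abelian group of normalized cocycles. Let $Y_n=K(\F,2)\times K(\F,n)$, with fundamental classes $x,y$. The group $\Z/p$ acts on $Y_2$, and the simplicial group $K(\Z,1)\simeq S^1$ acts on $Y_3$, by
\[
t\cdot(\xi,\eta)=(\xi,\ \eta+t\cup\xi).
\]
Let $X_2$ and $X_3$ be the respective Borel constructions. The non-trivial homotopy groups of $X_2$ are $\pi_1=\Z/p$ and $\pi_2=(\Z/p)^2$. Those of $X_3$ are $\pi_2=\Z\oplus\Z/p$ and $\pi_3=\Z/p$.

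\begin{prop}
The unstable algebras $H^*X_2$ and $H^*X_3$ are not finitely generated.
\end{prop}

\begin{proof}
It suffices to prove this for the image $A$ of $H^*X_n\to H^*Y_n$.

For $n=2$, a generator of $\Z/p$ acts on $H^*Y_2$ by an automorphism $\sigma$, with $\sigma x=x$ and $\sigma y=y+x$. Put $D=\sigma-1$ and $\nu=\sum_{t=0}^{p-1}\sigma^t$. For $n=3$, the action sends a class $h$ to $1\otimes h+\epsilon\otimes Dh$, where $\epsilon$ generates $H^1S^1$. Here $D$ is a derivation with $Dx=0$ and $Dy=x$; put $\nu=D$. In both cases, $D$ commutes with the Steenrod operations up to sign, and
\[
\mathrm{im}\,\nu\subset A\subset\ker D .
\]
The first inclusion holds because $\nu$ is, up to sign, the transfer (respectively, integration along the fibre) followed by restriction.

Let $\bar H$ be the quotient of $H^*Y_n$ by the ideal generated by the $p$th powers of elements of positive degree. By the calculations of Serre and Cartan, $\bar H$ is a tensor product of exterior and truncated polynomial algebras on a basis of $Q_x\oplus Q_y$. Here $Q_x$ and $Q_y$ are spanned by the Steenrod operations on $x$ and $y$ respectively, and $Q_x$ is infinite-dimensional. The algebra $\bar H$ is graded by word length, and this grading is preserved by $D$, by $\nu$ and by the Steenrod operations.

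The map $D\colon Q_y\to Q_x$ is surjective. Choose a basis $x_1,x_2,\dots$ of $Q_x$, and elements $y_i\in Q_y$ with $Dy_i=x_i$. Let $L$ be the quotient of $\bar H$ by the ideal generated by $\ker(D|Q_y)$ and by all $x_i^2$, $x_iy_i$, $y_i^2$. The operators $D$ and $\nu$ pass to $L$. This algebra has a basis of monomials $x_Sy_{S'}$, indexed by pairs of disjoint finite sets. Let $\mathfrak x\subset L$ be the ideal generated by the $x_i$. Then
\[
D\mathfrak x\subset\mathfrak x^2,\qquad Dy_S\equiv\sum_{i\in S}\pm x_iy_{S\setminus\{i\}}\pmod{\mathfrak x^2}.
\]
The monomials on the right are distinct, as $S$ and $i$ vary. Hence every element of $L$ of positive word length which is killed by $D$ lies in $\mathfrak x$.

Suppose that $A$ is finitely generated. Then, for some $d\geq1$, its image in $\bar H$ lies in the subalgebra generated by the elements of $\ker D$ of word length at most $d$. Let $m>pd$. The element $\nu(y_1\cdots y_m)$ belongs to this image, so it is a sum of products of at least $p$ elements of $\ker D$ of positive length. Its image in $L$ therefore lies in $\mathfrak x^p$.

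This is false. For $n=3$, the image does not lie in $\mathfrak x^2$. For $n=2$, it is
\[
\sum_{t\in\F}\prod_{i=1}^m(y_i+tx_i)\equiv\sum_{|S|=p-1}\pm x_Sy_{[m]\setminus S}\not\equiv0\pmod{\mathfrak x^p}.\qedhere
\]
\end{proof}

\subsection{Failure of commutativity}

Write the arguments of a $2p$--linear form as $(v_1,w_1,\dots,v_p,w_p)$, and let $\tau$ permute the $p$ pairs cyclically. Let $U\subset\TT^2\oplus\TT^{2p}\oplus\TT^{2p}$ be the subpresheaf of triples $(a,b,c)$ such that $c$ is symmetric in $w_1,\dots,w_p$ and
\begin{equation}\label{eq:U}
\prod_{i=1}^pa(v_i,w_i)=c+\sum_{k=0}^{p-1}\tau^kb .
\end{equation}

Every bilinear form $a=\sum_j\lambda_j\otimes\mu_j$ occurs in such a triple. To see this, expand the left hand side as a sum over tuples $(j_1,\dots,j_p)$. The constant tuples give $c$, and the other tuples form free orbits under $\tau$.

\begin{prop}\label{prop:noncomm}
Let $M$ be a contravariant functor to commutative monoids, with $M(0)=0$ and $M(\F)$ finite, and let $s\colon M\to U$ be a natural map of sets. Then the form $a$ has bounded rank on the image of $s$. In particular, $U$ is not a finite union of such images.
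\end{prop}

\begin{proof}
Let $x\in M(E)$, and let $a_x$ be the first component of $s(x)$. Put
\[
(a,b,c)=s(\pr_1^*x+\dots+\pr_p^*x)\in U(E^p).
\]
Since $M$ is commutative, this triple is invariant under cyclic permutation of the factors of $E^p$. For $e,f\in E$, let $e_i,f_i$ be their copies in the $i$th factor, with $i\in\Z/p$.

Evaluate \eqref{eq:U} first at $(v_i,w_i)=(e_i,f_i)$ and then at $(v_i,w_i)=(e_i,f_{i+1})$. Each time, the $p$ terms $\tau^kb$ are equal, by invariance, so their sum is zero. The two values of $c$ agree, by symmetry. Hence $a(e_1,f_1)^p=a(e_1,f_2)^p$, that is,
\[
a_x(e,f)=a(e_1,f_2).
\]
Regard $e,f$ as maps $\F\to E$. The pullback of $\sum\pr_i^*x$ along $(e_1,f_2)\colon\F^2\to E^p$ is $\pr_1^*e^*x+\pr_2^*f^*x$. Thus the linear form $a_x(e,-)$ depends on $e$ only through $e^*x\in M(\F)$. The rank of $a_x$ is therefore at most $|M(\F)|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:ex}(2)]
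The formula $\lambda_1\otimes\dots\otimes\lambda_m\mapsto\prod_i(\beta\lambda_i)^{p^{i-1}}$, where $\beta$ is the Bockstein, embeds $\TT^m$ in a presheaf $H^n(B-)$. If $m\geq2$, then $n\geq6$. Hence $U$ embeds in $[B-,X']=\Spec H^*X'$, where $X'$ is a product of three spaces $K(\F,n)$ with $n\geq6$.

By Corollary \ref{cor:hls}(3) and the descending chain condition, $U$ is the vanishing locus of finitely many classes of $H^*X'$, of positive degree. Let $X$ be the homotopy fibre of the map which they define from $X'$ to a product of Eilenberg--Mac Lane spaces. Then $X$ is a simply-connected Postnikov piece, and $[B-,X]$ surjects onto $U$.

Let $G$ be a Postnikov piece which is a homotopy associative, homotopy commutative $H$--space. Then $M=[B-,G]$ satisfies the hypotheses of Proposition \ref{prop:noncomm}. Hence finitely many maps from such spaces to $X$ cannot account for all maps $BV\to X$.
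\end{proof}

\begin{thebibliography}{99}

\bibitem{aw} J\,F Adams, C\,W Wilkerson, \emph{Finite $H$--spaces and algebras over the Steenrod algebra}, Ann. of Math. 111 (1980) 95--143.

\bibitem{bdr} A Blatter, J Draisma, F Rupniewski, \emph{A tensor restriction theorem over finite fields}, arXiv:2211.12319.

\bibitem{ccs1} N Castellana, J\,A Crespo, J Scherer, \emph{Deconstructing Hopf spaces}, Invent. Math. 167 (2007) 1--18.

\bibitem{ccs2} N Castellana, J\,A Crespo, J Scherer, \emph{On the cohomology of highly connected covers of finite Hopf spaces}, Adv. Math. 215 (2007) 250--262.

\bibitem{d} J Draisma, \emph{Topological Noetherianity of polynomial functors}, J. Amer. Math. Soc. 32 (2019) 691--707.

\bibitem{hls} H-W Henn, J Lannes, L Schwartz, \emph{The categories of unstable modules and unstable algebras over the Steenrod algebra modulo nilpotent objects}, Amer. J. Math. 115 (1993) 1053--1106.

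\bibitem{j} I\,M James, \emph{Reduced product spaces}, Ann. of Math. 62 (1955) 170--197.

\bibitem{k} N\,J Kuhn, \emph{Generic representations of the finite general linear groups and the Steenrod algebra I}, Amer. J. Math. 116 (1994) 327--360.

\bibitem{l} J Lannes, \emph{Sur les espaces fonctionnels dont la source est le classifiant d'un $p$--groupe ab\'elien \'el\'ementaire}, Publ. Math. IH\'ES 75 (1992) 135--244.

\bibitem{mar} H\,R Margolis, \emph{Spectra and the Steenrod algebra}, North-Holland (1983).

\bibitem{mcm} C\,A McGibbon, J\,M M\o ller, \emph{Connected covers and Neisendorfer's localization theorem}, Fund. Math. 152 (1997) 211--230.

\bibitem{mm} J\,W Milnor, J\,C Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. 81 (1965) 211--264.

\bibitem{ns} Nguyen The Cuong, L Schwartz, \emph{On the mod-2 cohomology of some 2-Postnikov towers}, arXiv:2005.09299.

\bibitem{p} G\,M\,L Powell, \emph{Unstable modules over the Steenrod algebra revisited}, Geom. Topol. Monogr. 11 (2007) 245--288.

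\bibitem{q} D Quillen, \emph{The spectrum of an equivariant cohomology ring I, II}, Ann. of Math. 94 (1971) 549--602.

\bibitem{re} D\,L Rector, \emph{Noetherian cohomology rings and finite loop spaces with torsion}, J. Pure Appl. Algebra 32 (1984) 191--217.

\bibitem{ri} D\,R Richman, \emph{On vector invariants over finite fields}, Adv. Math. 81 (1990) 30--65.

\bibitem{s} L Schwartz, \emph{Unstable modules over the Steenrod algebra and Sullivan's fixed point set conjecture}, University of Chicago Press (1994).

\end{thebibliography}

\end{document}
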